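\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Fbb}{\mathbb{F}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Tr}{\mathrm{Tr}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Distance-regular covers of complete graphs]{Generalized conference matrices and distance-regular covers of complete graphs with non-prime-power valency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{05E30, 05B20, 05B10}
\keywords{distance-regular graph, antipodal cover, generalized conference matrix, balanced generalized weighing matrix, Gauss sum.}

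\begin{abstract}
We study distance-regular antipodal $r$-covers of complete graphs with $a_1=c_2$. The classical examples come from finite fields and have prime power valency. We show that, for every $r\geq 2$, the valency can have any number of distinct prime divisors. More precisely, let $n$ be a product of prime powers each congruent to $-1$ modulo $2r$, and put $v=n^4$ and $\mu=(v-1)/r$. We construct a symmetric generalized conference matrix of order $v+1$ over every group of order $r$, and hence a distance-regular graph with intersection array $\{v,(r-1)\mu,1;1,\mu,v\}$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An antipodal distance-regular graph of diameter three is a cover of a complete graph. Godsil and Hensel \cite{GH} developed the general theory of these covers, and Godsil, Liebler and Praeger \cite{GLP} classified the distance-transitive ones. Without a symmetry assumption, the main problem is to decide which feasible parameter sets occur, see \cite[Chapter 12]{BCN} and \cite{KP}. One basic family consists of the covers in which any two vertices in different fibres have the same number $\mu$ of common neighbours, whether or not they are adjacent. Such an $r$-cover of the complete graph on $v+1$ vertices has intersection array
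\begin{equation}\label{eq:array}
  \{v,\,(r-1)\mu,\,1;\ 1,\,\mu,\,v\},\qquad v=r\mu+1.
\end{equation}
Mathon \cite{Mathon75} constructed these graphs when $v$ is a prime power and $v\mu$ is even, see also \cite[Section 12.5]{BCN}.

Much less is known when $v$ is not a prime power. For $r=2$ the graphs correspond to symmetric conference matrices of order $v+1$, and there are constructions by Turyn \cite{Turyn71}, Mathon \cite{Mathon78} and Polhill \cite{Polhill}, among others. In particular, Polhill obtained $v=n^4$ and $v=9n^4$ for all odd $n>1$. For $r=3$, examples arise from pseudocyclic association schemes with three classes, such as those on $28$ points, see \cite{Mathon75} and \cite[Section 12.7]{BCN}. As far as we are aware, it was not known whether every index $r$ occurs with some valency that is not a prime power. The same question arises for generalized conference matrices over a given group, which are the balanced generalized weighing matrices with parameters $(v+1,v,v-1)$, see \cite[Chapter 10]{IS}. We answer both questions affirmatively.

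\begin{theorem}\label{thm:main}
Let $K$ be any finite group of order $r\geq 2$. Let $n=q_1\cdots q_s$, where $s\geq 1$ and $q_1,\ldots,q_s$ are prime powers, not necessarily distinct, each congruent to $-1$ modulo $2r$. Then there is a symmetric generalized conference matrix of order $n^4+1$ over $K$, whose core is developed over the additive group of $\Fbb_{q_1^4}\times\cdots\times\Fbb_{q_s^4}$.
\end{theorem}

Taking $K$ to be cyclic, we obtain the graphs.

\begin{corollary}\label{cor:main}
Let $r$ and $n$ be as in Theorem~{\rm\ref{thm:main}}. Then there is an antipodal distance-regular graph with intersection array \eqref{eq:array} and $v=n^4$. In particular, for all $r\geq 2$ and $s\geq 1$, the array \eqref{eq:array} is realized for infinitely many $v$ with exactly $s$ distinct prime divisors.
\end{corollary}

The proof is explicit. The core of our matrix is given by a $K$-valued function on the nonzero elements of an abelian group, and we verify its properties with characters. The direct product of two such functions is undefined on both coordinate axes, so it is not a function of the same kind. To overcome this, we work with four partially defined functions, which we call a splitting. A splitting yields a generalized conference matrix (Proposition~\ref{prop:matrix}). The field $\Fbb_{q^4}$ has one because its set of nonzero squares is both a union of uniform cyclotomic classes and a union of punctured lines over $\Fbb_{q^2}$ (Proposition~\ref{prop:field}). Finally, splittings pass to direct products, whatever the orders of the factors (Proposition~\ref{prop:product}).

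The closest earlier work concerns $r=2$, where the existence of these matrices is due to Polhill \cite{Polhill}. The idea of combining lines with cyclotomic classes in $\Fbb_{q^4}$ goes back to Xia's construction of Hadamard difference sets \cite{Xia}, which Chen \cite{Chen} extended to all odd $q$. Our product step is a group-valued form of Turyn's composition \cite{Turyn84}. Those constructions use signs and complements of sets. The form given here uses only disjoint unions and products, and so it applies to an arbitrary group $K$.

We do not determine all the possible valencies. For $r\geq 3$, our method gives neither non-square values of $v$ nor values divisible by a prime congruent to $1$ modulo $r$. We leave open whether, for each $n>1$ coprime to $r$, some power of $n$ is the valency of a graph with array \eqref{eq:array}.

\subsection{Examples}\label{sec:examples}

For $r=3$, the integer $n$ may be any product of primes congruent to $5$ modulo $6$. Table~\ref{tbl:examples} gives one non-prime-power valency for each $r$ from $3$ to $7$. For $r=6$, Theorem~\ref{thm:main} provides matrices over both the cyclic group and the symmetric group $\mathrm{S}_3$.

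\begin{table}[ht]
\centering
\small
\caption{Some parameters provided by Corollary~\ref{cor:main}.}\label{tbl:examples}
\begin{tabular}{cllr}
\hline\noalign{\smallskip}
$r$ & $(q_1,q_2)$ & $v$ & $\mu$\\
\noalign{\smallskip}\hline\noalign{\smallskip}
$3$ & $(5,11)$  & $55^4$  & $3050208$\\
$4$ & $(7,23)$  & $161^4$ & $167974560$\\
$5$ & $(9,19)$  & $171^4$ & $171007216$\\
$6$ & $(11,23)$ & $253^4$ & $682858680$\\
$7$ & $(13,27)$ & $351^4$ & $2168355200$\\
\noalign{\smallskip}\hline
\end{tabular}
\end{table}

The exponent $4$ is natural for cores developed over an abelian group $A$. If $K$ has a subgroup of index $2$, then a symmetric core of this kind yields a Paley type partial difference set in $A$. By a theorem of Wang \cite{Wang}, the order of $A$ is then a prime power, a fourth power, or nine times a fourth power.

The result can also be read in terms of difference sets. If the core is given by $f\colon A\setminus\{0\}\to K$, then the graph $D$ of $f$ in $G=A\times K$ satisfies the group ring equation
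\[
  DD^{(-1)}=v+\mu G-A-\mu K .
\]
For $\mu=1$, this defines a direct product difference set. In that case, for abelian $G$, Jungnickel and de Resmini \cite{JR} proved that $v$ is a prime power, and Low and Schmidt \cite{LS} recently proved that $D$ comes from a finite field. Theorem~\ref{thm:main} shows that, for every nontrivial $K$, the prime power conclusion fails once $\mu$ is unrestricted.

\subsection{Definitions and notation}\label{sec:defn}

A connected graph of diameter three is \emph{distance-regular} with \emph{intersection array} $\{b_0,b_1,b_2;c_1,c_2,c_3\}$ if, whenever two vertices $x$ and $y$ are at distance $i$, the vertex $y$ has exactly $c_i$ neighbours at distance $i-1$ from $x$ and exactly $b_i$ neighbours at distance $i+1$ from $x$. Its \emph{valency} is $b_0$, and two adjacent vertices have $a_1=b_0-b_1-1$ common neighbours. It is \emph{antipodal} if being at distance $0$ or $3$ is an equivalence relation. The equivalence classes are the \emph{fibres}, and if they have size $r$, the graph is an \emph{$r$-cover} of a complete graph.

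Throughout, $K$ is a multiplicatively written group of order $r\geq 2$. A \emph{generalized conference matrix} of order $v+1$ over $K$ is a square matrix $M$ of order $v+1$, with zero diagonal and all other entries in $K$, such that for any two distinct rows $x$ and $y$, the list
\begin{equation}\label{eq:list}
  \bigl(M_{xz}M_{yz}^{-1} : z\neq x,y\bigr)
\end{equation}
contains every element of $K$ exactly $\mu=(v-1)/r$ times. It is \emph{symmetric} if $M_{xy}=M_{yx}$ for all $x$ and $y$. Let $A$ be an additively written abelian group of order $v$. The \emph{core} of $M$ is \emph{developed over $A$} if the rows and columns are indexed by $A\cup\{\infty\}$ and there is a function $f\colon A\setminus\{0\}\to K$ with
\begin{equation}\label{eq:core}
  M_{x\infty}=M_{\infty x}=1,\qquad M_{xy}=f(x-y)\qquad (x,y\in A,\ x\neq y).
\end{equation}

We write $\widehat A$ for the character group of $A$, and $1$ for its trivial character. For $T\subseteq A$ and $S\subseteq\widehat A$, we put $T^{+}=T\cup\{0\}$ and $S^{+}=S\cup\{1\}$. The letter $\rho$ always denotes a nontrivial irreducible unitary matrix representation of $K$. The identity matrix is $I$, and $X^*$ is the conjugate transpose of $X$. For Corollary~\ref{cor:main} alone, one may take $K$ cyclic and $\rho$ a nontrivial linear character.

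\section{Preliminaries}\label{sec:pre}

We collect here the standard facts on representations, cyclotomy and covers that the proof requires.

\begin{lemma}\label{lem:uniform}
A finite list $g_1,\ldots,g_m$ of elements of $K$ contains all elements of $K$ equally often if and only if $\rho(g_1)+\cdots+\rho(g_m)=0$ for every $\rho$.
\end{lemma}

\begin{proof}
By the Wedderburn decomposition of $\Cbb[K]$, the elements annihilated by all nontrivial irreducible representations are the scalar multiples of $\sum_{g\in K}g$.
\end{proof}

For a finite field $F$ with canonical additive character $\psi$, and a character $\chi$ of $F^\times$, let $G_F(\chi)=\sum_{x\in F^\times}\chi(x)\psi(x)$. The two parts of the next lemma are due to Stickelberger and to Davenport and Hasse, respectively.

\begin{lemma}\label{lem:gauss}{\rm \cite[Theorems 5.16 and 5.14]{LN}}
Let $q$ be a prime power, $E=\Fbb_{q^2}$ and $F=\Fbb_{q^4}$. Let $\chi$ be a nontrivial character of $E^\times$.
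\begin{enumerate}[\rm \quad (a)]
\item If the order of $\chi$ divides $q+1$, then $G_E(\chi)=\pm q$.
\item If $\mathrm{N}\colon F\to E$ is the norm map, then $G_F(\chi\circ \mathrm{N})=-G_E(\chi)^2$.
\end{enumerate}
\end{lemma}

This gives the following case of the uniform cyclotomy of Baumert, Mills and Ward \cite{BMW}.

\begin{lemma}\label{lem:periods}
Let $q\equiv -1 \pmod{2r}$ be a prime power and let $\gamma$ be a primitive element of $F=\Fbb_{q^4}$. Put $C_k=\gamma^k\langle\gamma^{2r}\rangle$, with $k$ read modulo $2r$. Then, for $y\in F^\times$,
\[
  \sum_{x\in C_k}\psi(xy)=
  \begin{cases}
    (q^2-1)/(2r)-q^2, & \text{if } y^{-1}\in C_k,\\
    (q^2-1)/(2r),     & \text{otherwise.}
  \end{cases}
\]
\end{lemma}

\begin{proof}
Since $2r$ divides $q^2-1$, the $2r$ characters of $F^\times$ that are trivial on $C_0$ are the lifts, by the norm, of the characters of $\Fbb_{q^2}^\times$ of order dividing $2r$. By Lemma~\ref{lem:gauss}, each nontrivial one has Gauss sum $-q^2$. The trivial one has Gauss sum $-1$. Summing over these $2r$ characters $\chi$, we get
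\[
  2r\sum_{x\in C_k}\psi(xy)=\sum_\chi\overline{\chi}(\gamma^ky)\,G_F(\chi)
  =q^2-1-q^2\sum_\chi\overline{\chi}(\gamma^ky).
\]
The last sum is $2r$ if $\gamma^ky\in C_0$, and is $0$ otherwise.
\end{proof}

The passage from matrices to graphs is well known, compare \cite{GH} and \cite[Chapter 12]{BCN}. We include the short proof.

\begin{lemma}\label{lem:cover}
Suppose that $K$ is abelian and that $M$ is a symmetric generalized conference matrix of order $v+1$ over $K$, with $v>1$. Then there is an antipodal distance-regular graph with intersection array \eqref{eq:array}.
\end{lemma}

\begin{proof}
Let $\Omega$ be the index set of $M$. Take the vertex set $\Omega\times K$, and join $(x,g)$ to $(y,h)$ when $x\neq y$ and $gh=M_{xy}$. This relation is symmetric. Each vertex $(x,g)$ has exactly one neighbour in $\{y\}\times K$ for each $y\neq x$, so the valency is $v$.

Let $x\neq y$. The common neighbours of $(x,g)$ and $(y,h)$ correspond to the indices $z\neq x,y$ with $M_{xz}M_{yz}^{-1}=gh^{-1}$, and there are $\mu\geq 1$ of these. On the other hand, two distinct vertices of $\{x\}\times K$ are non-adjacent and have no common neighbour. It follows that the graph has diameter three and is antipodal, with fibres $\{x\}\times K$, and that $a_1=c_2=\mu$. Thus $b_1=v-1-\mu=(r-1)\mu$.

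A vertex at distance two from $(x,g)$ has exactly one neighbour in the fibre of $(x,g)$, and this neighbour is not $(x,g)$. Hence $b_2=1$. Finally, for $g'\neq g$, all neighbours of $(x,g')$ are at distance two from $(x,g)$, so $c_3=v$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

Let $A$ be a finite abelian group. A \emph{labelling} in $A$ is a function $u\colon U\to K$, where $U=-U\subseteq A$ and $u(-x)=u(x)$ for all $x\in U$. For $\alpha\in\widehat A$, set
\[
  \widehat u(\rho,\alpha)=\sum_{x\in U}\alpha(x)\,\rho(u(x)).
\]
We call $u$ \emph{flat} with \emph{spectrum} $S\subseteq\widehat A$ if, for every $\rho$,
\[
  \widehat u(\rho,\alpha)\,\widehat u(\rho,\alpha)^*=|A|\,I \quad\text{for }\alpha\in S,
  \qquad
  \widehat u(\rho,\alpha)=0\quad\text{for }\alpha\notin S.
\]
If $u$ and $w$ are labellings in $A$ with disjoint domains, then $u\cup w$ denotes their common extension to the union of the domains. If $u\colon U\to K$ and $u'\colon U'\to K$ are labellings in $A$ and $A'$, then $u\otimes u'$ denotes the labelling $(x,x')\mapsto u(x)u'(x')$ in $A\times A'$, with domain $U\times U'$. We identify the character group of $A\times A'$ with $\widehat A\times\widehat{A'}$.

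\begin{lemma}\label{lem:rules}
Let $u$ be a flat labelling in $A$ with spectrum $S$.
\begin{enumerate}[\rm \quad (a)]
\item Let $w$ be a flat labelling in $A$ with spectrum $R$. If the domains of $u$ and $w$ are disjoint and $S\cap R=\emptyset$, then $u\cup w$ is flat with spectrum $S\cup R$.
\item If $u'$ is a flat labelling in $A'$ with spectrum $S'$, then $u\otimes u'$ is flat with spectrum $S\times S'$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the transform of $u\cup w$ at $(\rho,\alpha)$ is $\widehat u(\rho,\alpha)+\widehat w(\rho,\alpha)$, and at most one summand is nonzero. In (b), the transform of $u\otimes u'$ at $(\rho,(\alpha,\alpha'))$ is the matrix product $\widehat u(\rho,\alpha)\,\widehat{u'}(\rho,\alpha')$. This is $\sqrt{|A||A'|}$ times a unitary matrix if $(\alpha,\alpha')\in S\times S'$, and is zero otherwise.
\end{proof}

\begin{definition}\label{def:splitting}
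A \emph{$K$-splitting} of $A$ consists of partitions
\[
  A\setminus\{0\}=T_0\sqcup T_1,\qquad \widehat A\setminus\{1\}=S_0\sqcup S_1,
\]
and flat labellings $u_0,u_1,w_0,w_1$ in $A$ such that, for $i=0,1$,
\begin{enumerate}[\rm \quad (a)]
\item $u_i$ has domain $T_i$ and spectrum $S_{1-i}$;
\item $w_i$ has domain $T_i^+$ and spectrum $S_i^+$.
\end{enumerate}
\end{definition}

Thus the domains of $u_i$ and $w_i$ differ only in the element $0$, while their spectra are complementary. The labellings $u_i$ produce the matrix, and the labellings $w_i$ are needed to form products.

\begin{proposition}\label{prop:matrix}
If $A$ has order $v>1$ and has a $K$-splitting, then there is a symmetric generalized conference matrix of order $v+1$ over $K$ whose core is developed over $A$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:rules}(a), the labelling $f=u_0\cup u_1$ has domain $A\setminus\{0\}$ and is flat with spectrum $\widehat A\setminus\{1\}$. Define $M$ by \eqref{eq:core}, with zero diagonal. It is symmetric because $f(-x)=f(x)$.

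Fix $\rho$. Put $\Phi(x)=\rho(f(x))$ for $x\neq 0$ and $\Phi(0)=0$, and let
\[
  R(d)=\sum_{x\in A}\Phi(x+d)\Phi(x)^*\qquad(d\in A).
\]
Then $\sum_{d}\alpha(d)R(d)=\widehat f(\rho,\alpha)\widehat f(\rho,\alpha)^*$, which is $vI$ for $\alpha\neq 1$ and is $0$ for $\alpha=1$. Fourier inversion gives $R(d)=-I$ for all $d\neq 0$.

For distinct $x,y\in A$, the column $\infty$ contributes $I$ to the sum below, and so
\[
  \sum_{z\neq x,y}\rho\bigl(M_{xz}M_{yz}^{-1}\bigr)=I+\sum_{z\in A}\Phi(x-z)\Phi(y-z)^*=I+R(x-y)=0.
\]
If one of the two rows is $\infty$, then the corresponding sum is $\widehat f(\rho,1)$ or its conjugate transpose, which is again $0$. As this holds for every $\rho$, Lemma~\ref{lem:uniform} shows that each list \eqref{eq:list} contains all elements of $K$ equally often.
\end{proof}

\subsection{Finite fields}

We now construct the splittings from which all the others are built.

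\begin{proposition}\label{prop:field}
If $q\equiv -1\pmod{2r}$ is a prime power, then the additive group of $\Fbb_{q^4}$ has a $K$-splitting.
\end{proposition}

\begin{proof}
Put $Q=q^2$, $E=\Fbb_Q$ and $F=\Fbb_{Q^2}$, and let $\gamma$ and $C_k$ be as in Lemma~\ref{lem:periods}. Since $q$ is odd, we have
\begin{equation}\label{eq:cong}
  Q\equiv 1 \pmod{2r}\qquad\text{and}\qquad Q\equiv 1\pmod 4 .
\end{equation}
We identify $y\in F$ with the character $x\mapsto\psi(xy)$, so that $0$ corresponds to the trivial character. Let $T_0$ be the set of nonzero squares of $F$ and $T_1$ the set of non-squares, and put
\[
  S_0=T_1,\qquad S_1=T_0 .
\]
Fix $i\in\{0,1\}$. Note that $\sqrt{|F|}=Q$.\smallskip

\noindent\textbf{(1)} We first define $u_i$. The set $T_i$ is the union of the $r$ classes $C_k$ with $k\equiv i\pmod 2$. Assign the $r$ elements of $K$ bijectively to these classes, say $g_k$ to $C_k$, and let $u_i(x)=g_k$ for $x\in C_k$. By \eqref{eq:cong}, the integer $2r$ divides $(Q-1)(Q+1)/2$. Hence $-1\in C_0$, and $u_i$ is a labelling.

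By Lemma~\ref{lem:uniform}, we have $\sum_k\rho(g_k)=0$. As the classes have equal size, $\widehat{u_i}(\rho,0)=0$. For $y\neq 0$, the constant term $(Q-1)/(2r)$ in Lemma~\ref{lem:periods} cancels for the same reason. Since $y^{-1}\in T_i$ if and only if $y\in T_i$, we obtain
\[
  \widehat{u_i}(\rho,y)=
  \begin{cases}
    -Q\,\rho\bigl(u_i(y^{-1})\bigr), & \text{if } y\in T_i,\\
    0, & \text{otherwise.}
  \end{cases}
\]
Therefore $u_i$ is flat with spectrum $T_i=S_{1-i}$.\smallskip

\noindent\textbf{(2)} We next define $w_i$. By a \emph{line} we mean a one-dimensional $E$-subspace of $F$. The group $E^\times=\langle\gamma^{Q+1}\rangle$ consists of squares of $F$, so $T_i^+$ is the union of a set $\mathcal{L}_i$ of $(Q+1)/2$ lines. By \eqref{eq:cong}, we can write $(Q+1)/2=mr+1$ for an integer $m$. Assign an element $h_L\in K$ to each $L\in\mathcal{L}_i$, using the identity $m+1$ times and every other element $m$ times. Then
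\begin{equation}\label{eq:origin}
  \sum_{L\in\mathcal{L}_i}\rho(h_L)=I .
\end{equation}
Define $w_i(0)=1$, and $w_i(x)=h_L$ for $x\in L\setminus\{0\}$ with $L\in\mathcal{L}_i$. This is a labelling with domain $T_i^+$. For every $x\in T_i^+$, the matrix $\rho(w_i(x))$ is the sum of $\rho(h_L)$ over the lines $L\in\mathcal{L}_i$ containing $x$. For $x=0$, this is \eqref{eq:origin}. Consequently
\begin{equation}\label{eq:lines}
  \widehat{w_i}(\rho,y)=Q\sum_{L\in\mathcal{L}_i,\ y\in L^\perp}\rho(h_L),
\end{equation}
where $L^\perp=\{y\in F: \psi(xy)=1\text{ for all }x\in L\}$.

Let $\theta=\gamma^{(Q+1)/2}$. Then $\theta^Q=-\theta$, so the kernel of $\Tr_{F/E}$ is $\theta E$. Hence $(zE)^\perp=\theta z^{-1}E$ for all $z\in F^\times$. By \eqref{eq:cong}, the exponent $(Q+1)/2$ is odd, and so $\theta$ is a non-square. Thus $L\mapsto L^\perp$ is a bijection from $\mathcal{L}_i$ to $\mathcal{L}_{1-i}$.

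It follows that the sum in \eqref{eq:lines} is empty for $y\in T_i$ and has exactly one term for $y\in T_{1-i}$. For $y=0$, it equals $I$ by \eqref{eq:origin}. Therefore $w_i$ is flat with spectrum $T_{1-i}\cup\{0\}=S_i^+$.
\end{proof}

\subsection{Direct products}

No relation between the orders of the two factors is assumed in the next result. This is what allows fields of different characteristics to be combined.

\begin{proposition}\label{prop:product}
If $A$ and $A'$ have $K$-splittings, then so does $A\times A'$.
\end{proposition}

\begin{proof}
Denote the two splittings by $(T_i,S_i,u_i,w_i)$ and $(T_i',S_i',u_i',w_i')$. For $i=0,1$, set
\[
  T_i''=(A\times T_i')\cup(T_i\times\{0\}),\qquad
  S_i''=(S_i\times\widehat{A'})\cup(\{1\}\times S_i').
\]
Then $T_0''$ and $T_1''$ partition the nonzero elements of $A\times A'$, and $S_0''$ and $S_1''$ partition its nontrivial characters.

Fix $i$, and put $j=1-i$. By Lemma~\ref{lem:rules}(b), the following four labellings are flat, with the domains and spectra shown.
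\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l@{\qquad}l@{\qquad}l}
\hline
\text{Labelling} & \text{Domain} & \text{Spectrum}\\
\hline
w_j\otimes u_i' & T_j^+\times T_i'     & S_j^+\times S_j'\\
u_i\otimes w_i' & T_i\times (T_i')^+   & S_j\times (S_i')^+\\
\hline
u_j\otimes u_i' & T_j\times T_i'       & S_i\times S_j'\\
w_i\otimes w_i' & T_i^+\times (T_i')^+ & S_i^+\times (S_i')^+\\
\hline
\end{array}
\]
Within each of the two pairs of rows, the first coordinates show that the domains are disjoint, and the second coordinates show that the spectra are disjoint. By Lemma~\ref{lem:rules}(a), the labellings
\[
  u_i''=(w_j\otimes u_i')\cup(u_i\otimes w_i'),\qquad
  w_i''=(u_j\otimes u_i')\cup(w_i\otimes w_i')
\]
are therefore flat.

Since $T_j^+\cup T_i=T_j\cup T_i^+=A$, the domains of $u_i''$ and $w_i''$ are, respectively,
\[
  (A\times T_i')\cup(T_i\times\{0\})=T_i''
  \quad\text{and}\quad
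  (A\times T_i')\cup(T_i^+\times\{0\})=(T_i'')^+ .
\]
Since $S_j'\cup(S_i')^+=\widehat{A'}$, their spectra are, respectively,
\[
  (S_j\times\widehat{A'})\cup(\{1\}\times S_j')=S_j''
  \quad\text{and}\quad
  (S_i\times\widehat{A'})\cup(\{1\}\times (S_i')^+)=(S_i'')^+ .
\]
These are the conditions of Definition~\ref{def:splitting}.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:main}.}
By Proposition~\ref{prop:field}, the additive group of each field $\Fbb_{q_l^4}$, for $1\leq l\leq s$, has a $K$-splitting. By Proposition~\ref{prop:product} and induction on $s$, so does their direct product, which has order $n^4$. Proposition~\ref{prop:matrix} now gives the required matrix.\qed\medskip

\noindent\textbf{Proof of Corollary~\ref{cor:main}.}
For the first assertion, apply Theorem~\ref{thm:main} with $K$ cyclic of order $r$, and then apply Lemma~\ref{lem:cover}. By Dirichlet's theorem, there are infinitely many primes congruent to $-1$ modulo $2r$. Taking $q_1,\ldots,q_s$ to be any $s$ distinct such primes proves the second assertion.\qed

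\end{document}
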